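# A short tree-code proof of the Lapidoth–Ni capacity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapidoth and Ni determined the capacity region of a multiple-access channel with causal state information when the receiver must recover both messages and almost all of the state sequence. We give a short, self-contained proof. Each encoder sends a random function of everything it has seen so far, and the receiver outputs the most likely messages and states. The analysis is a single first-moment computation. The proof does not need the positive-rate assumption of the original theorem. It also gives an exponentially small message error probability and a bounded expected number of state errors.

## 1. Introduction

### The problem

All alphabets are finite and logarithms are to base two. The states $\mathbf S_i=(S_{0,i},S_{1,i},S_{2,i})$ are i.i.d. with law $P_{S_0}P_{S_1}P_{S_2}$, which we may take to have full support on its alphabet $\mathcal S$. The channel $W(y\mid x_1,x_2,\mathbf s)$ is memoryless.

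In a code of length $n$ and rates $(R_1,R_2)$, the message $M_k$ is uniform on $\{1,\dots,\lfloor 2^{nR_k}\rfloor\}$ for $k=1,2$. The messages are independent of each other and of the states. At time $i$, encoder $k$ sends a function $X_{k,i}$ of $(M_k,S_0^i,S_k^i)$. From $Y^n$ the receiver forms estimates $(\hat M_1,\hat M_2,\hat{\mathbf S}^n)$. Put

$$
P_e=\Pr\{(\hat M_1,\hat M_2)\ne(M_1,M_2)\},\qquad 
\beta=\frac1n\sum_{i=1}^n\Pr\{\hat{\mathbf S}_i\ne \mathbf S_i\}.
$$

As in [1], a pair $(R_1,R_2)\in\mathbb R_{\ge0}^2$ is *achievable* if, for some $\epsilon>0$, there are codes of rates $(R_1+\epsilon,R_2+\epsilon)$ with $P_e\to0$ and $\beta\to0$ as $n\to\infty$. The capacity region $\mathcal C$ is the closure of the set of achievable pairs.

Let $\mathcal R$ be the set of pairs in $\mathbb R_{\ge0}^2$ that satisfy

$$
\begin{aligned}
R_1&<I(X_1,S_1;Y\mid X_2,S_0,S_2,V,Q)-H(S_1),\\
R_2&<I(X_2,S_2;Y\mid X_1,S_0,S_1,V,Q)-H(S_2),\\
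R_1+R_2&<I(X_1,X_2,S_1,S_2;Y\mid S_0,V,Q)-H(S_1)-H(S_2),\\
R_1+R_2&<I(X_1,X_2,S_0,S_1,S_2;Y\mid Q)-H(S_0)-H(S_1)-H(S_2)
\end{aligned}\tag{1}
$$

for some law $P_QP_{V|Q}P_{S_0}P_{S_1}P_{S_2}P_{X_1|S_0S_1VQ}P_{X_2|S_0S_2VQ}W$ with $Q$ and $V$ finite.

**Theorem.** *For every such channel, the set of achievable pairs is $\mathcal R$. Hence $\mathcal C=\operatorname{cl}\mathcal R$.*

*Moreover, for each $(R_1,R_2)\in\mathcal R$ there are constants $K<\infty$ and $\theta\in(0,1)$ such that, for every $n$, some deterministic code of length $n$ and these rates satisfies*

$$
P_e\le K\theta^n,\qquad \Pr\{\hat{\mathbf S}_i\neq\mathbf S_i\}\le K\theta^{\,n-i+1}\quad(1\le i\le n).\tag{2}
$$

*In particular, $\beta=O(1/n)$.*

### Previous work

The identity $\mathcal C=\operatorname{cl}\mathcal R$ is Theorem 1 of Lapidoth and Ni [1]. They prove it assuming that some pair of positive rates is achievable when the state need not be recovered. Single-user versions of the problem were solved by Kim, Sutivong and Cover [2] and by Choudhuri, Kim and Mitra [3]. Li et al. [4, 5] gave achievable regions for more general multiple-access models.

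The only earlier proof of the identity that we know is the one in [1]. Its achievability part has four stages:

1. It introduces Shannon strategies through the functional representation lemma.
2. It bins the three state sequences and analyses a six-stage typicality decoder.
3. It reaches the vertices of the rate polytope by a case analysis that uses rate splitting and time sharing.
4. It chains blocks together and decodes backwards from a special terminating block. This block is where the assumption is used.

### What is new

Our achievability proof (Section 3) uses none of these stages. One random code and one decoding rule reach every point of the polytope directly, and no coding theorem or typicality lemma is invoked. The removal of the assumption and the bounds (2) require no extra argument. The converse (Section 4) is that of [1], with its four computations merged into one.

The idea is as follows. At any time, a wrong hypothesis that has already departed from the truth differs from it in one of four ways: in what encoder 1 alone knows, in what encoder 2 alone knows, in both of these, or in what the encoders know in common. The four inequalities (1) say that, in each case, the total likelihood of such hypotheses shrinks exponentially relative to that of the truth. So the decoded hypothesis is unlikely to depart from the truth before the last few symbols.

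The tools are classical. Tree codes driven directly by a source go back to Koshelev [6] and Hellman [7]; see also [8]. Chang, Draper and Sahai [9] classify errors by the time at which each of several sources first diverges. Superposition on common information is due to Slepian and Wolf [10], and drawing inputs conditionally on source symbols appears in Cover, El Gamal and Salehi [11]. Raising a union bound to a power $\rho$ is Gallager's device [12]. Our contribution is to show that these tools settle the present problem directly, although here the source also drives the channel.

## 2. The four inequalities as one

Call a law *admissible* if it has the form

$$
P=P_{X_0}P_{S_0}P_{S_1}P_{S_2}\,P_{X_1|X_0S_0S_1}\,P_{X_2|X_0S_0S_2}\,W,
$$

where $X_0$ is a finite auxiliary variable. Put $Z_k=(S_k,X_k)$ for $k=0,1,2$ and $\mathbf Z=(Z_0,Z_1,Z_2)$. We write the channel as $W(y\mid\mathbf z)$; it ignores $x_0$.

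For $A\subseteq\{0,1,2\}$, write $S_A=(S_k)_{k\in A}$, and similarly for other tuples. Put $R_A=\sum_{k\in A}R_k$, where $R_0=0$. Let

$$
\mathcal A=\bigl\{\{1\},\{2\},\{1,2\},\{0,1,2\}\bigr\}.
$$

Under an admissible law, $S_A$ is independent of $Z_{A^c}$ for each $A\in\mathcal A$.

**Lemma 1.** *A pair in $\mathbb R^2_{\ge0}$ lies in $\mathcal R$ if and only if some admissible law satisfies*

$$
R_A+H(S_A)<H(Y\mid Z_{A^c})-H(Y\mid\mathbf Z)\qquad\text{for all }A\in\mathcal A.\tag{3}
$$

*Proof.* Given (1), take $X_0=(V,Q)$. For $A=\{1\},\{2\},\{1,2\}$, inequality (3) is the first, second and third line of (1), respectively. For $A=\{0,1,2\}$ it follows from the fourth line, whose mutual information equals $H(Y\mid Q)-H(Y\mid\mathbf Z)\le H(Y)-H(Y\mid \mathbf Z)$.

Conversely, if $V=X_0$ and $Q$ is constant, then (1) and (3) coincide. ∎

## 3. Achievability

Fix rates and an admissible law $P$ satisfying (3). Expressions such as $P(s_A)$ and $P(y\mid z_{A^c})$ denote marginals and conditionals of this law.

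### The code

A *path* is a possible value $\omega=(m_1,m_2,\mathbf s^n)$ of the messages and states. Its three *histories* at time $i$ are

$$
h_{0,i}=s_0^i,\qquad h_{1,i}=(m_1,s_0^i,s_1^i),\qquad h_{2,i}=(m_2,s_0^i,s_2^i).
$$

Give every possible history a random label. First draw the labels $\xi_0(h_{0,i})\sim P_{X_0}$ independently. Given these, draw independently the labels

$$
\xi_k(h_{k,i})\sim P_{X_k|X_0S_0S_k}\bigl(\,\cdot\mid \xi_0(h_{0,i}),s_{0,i},s_{k,i}\bigr),\qquad k=1,2.
$$

The labels form the codebook, which is independent of the messages and states. Put $Z_{k,i}(\omega)=(s_{k,i},\xi_k(h_{k,i}))$, and let $\mathbf Z_i(\omega)$ be the triple of these for $k=0,1,2$.

**Encoding.** At time $i$, encoder $k$ knows its history $h_{k,i}$ and sends $\xi_k(h_{k,i})$.

**Decoding.** The receiver outputs a path $\hat\Omega$ that maximizes

$$
L(\omega)=\prod_{i=1}^n P(\mathbf s_i)\,W\bigl(Y_i\mid \mathbf Z_i(\omega)\bigr),
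$$

breaking ties by a fixed rule.

Let $\Omega$ be the true path and $\mathbf Z_i=\mathbf Z_i(\Omega)$. Until we fix a codebook, probabilities include the random labels. The states are i.i.d. and labels belonging to different times are independent. Hence the pairs $(\mathbf Z_i,Y_i)$ are i.i.d. with law $P$.

### Error patterns

For a path $\omega$, let

$$
A_i=\{k: h_{k,i}(\omega)\neq h_{k,i}(\Omega)\}.
$$

Histories that differ remain different, and $h_{0,i}$ is part of both other histories. Therefore

$$
A_1\subseteq A_2\subseteq\dots\subseteq A_n,\qquad A_i\in\mathcal A\cup\{\emptyset\}.
$$

Call any such sequence a *pattern*, and call the number of its nonempty terms its *weight*. There are at most $(d+1)^3$ patterns of weight $d$, since each $k\in\{0,1,2\}$ enters either at one of the last $d$ times or never.

### The main estimate

For $A\in\mathcal A\cup\{\emptyset\}$ and $(\mathbf z,y)$ in the support of $P$, define the positive number

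$$
G_A(\mathbf z,y)=\frac{2^{R_A}\,P(y\mid z_{A^c})}{P(s_A)\,W(y\mid\mathbf z)}.
$$

In particular, $G_\emptyset=1$.

**Lemma 2.** *Let $\mathcal F=(\Omega,\mathbf Z^n,Y^n)$. For every pattern $a=(A_1,\dots,A_n)$,*

$$
\Pr\{\hat\Omega\text{ has pattern }a\mid\mathcal F\}\le\prod_{i=1}^nG_{A_i}(\mathbf Z_i,Y_i).
$$

*Proof.* Fix a value $((m_1,m_2,\mathbf s^n),\mathbf z^n,y^n)$ of $\mathcal F$ that has positive probability. This fixes $L(\Omega)>0$ and the set $\Gamma$ of paths with pattern $a$. The outputs depend on the codebook only through the labels on the true path. So the conditional law of the codebook is its original law conditioned on those labels, and labels belonging to different times remain independent.

Take $\omega'=(m_1',m_2',\mathbf s'^{\,n})\in\Gamma$. Consider a time $i$ and write $A=A_i$. Outside $A$ the histories are the true ones, so $Z_{A^c,i}(\omega')=z_{A^c,i}$. The labels of $\omega'$ with index in $A$ lie off the true path and are fresh draws:

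- If $0\notin A$, they are drawn independently given the known label $\xi_0(h_{0,i})$, which the two paths share.
- If $0\in A$, all three are drawn as in the construction, independently of the labels on the true path.

In both cases their conditional law is $P_{X_A|Z_{A^c}S_A}(\,\cdot\mid z_{A^c,i},s'_{A,i})$. Averaging $W(y_i\mid\mathbf Z_i(\omega'))$ over this law and multiplying over $i$ gives

$$
\mathbb E[L(\omega')\mid\mathcal F]=\prod_{i=1}^n P(s_{A_i^c,i})\,P(s'_{A_i,i})\,P\bigl(y_i\mid z_{A_i^c,i},s'_{A_i,i}\bigr).\tag{4}
$$

We now sum (4) over $\Gamma$. A path in $\Gamma$ is specified by its messages and by the symbols $s'_{A_i,i}$ for $1\le i\le n$. It has $m_k'=m_k$ unless $k\in A_1$. So the number of choices for its messages is at most

$$
2^{nR_{A_1}}\le\prod_{i=1}^n2^{R_{A_i}}.
$$

Letting each $s'_{A_i,i}$ on the right of (4) range over its whole alphabet can only increase the sum. Since $S_A$ is independent of $Z_{A^c}$,

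$$
\sum_{s_A'}P(s_A')\,P(y\mid z_{A^c},s_A')=P(y\mid z_{A^c}).
$$

Therefore

$$
\mathbb E\Bigl[\,\sum_{\omega'\in\Gamma}L(\omega')\Bigm|\mathcal F\Bigr]
\le\prod_{i=1}^n2^{R_{A_i}}P(s_{A_i^c,i})\,P(y_i\mid z_{A_i^c,i})
=L(\Omega)\prod_{i=1}^nG_{A_i}(\mathbf z_i,y_i).
$$

If $\hat\Omega\in\Gamma$, then $\sum_{\omega'\in\Gamma}L(\omega')\ge L(\hat\Omega)\ge L(\Omega)$. Markov's inequality now gives the lemma. ∎

### Completing the proof

For each $A\in\mathcal A$, condition (3) says exactly that

$$
\mathbb E\log G_A(\mathbf Z,Y)=R_A+H(S_A)-H(Y\mid Z_{A^c})+H(Y\mid\mathbf Z)<0.
$$

Thus $\rho\mapsto\mathbb E[G_A^\rho]$, a finite sum of exponentials, has value $1$ and negative derivative at $\rho=0$. Choose $\rho\in(0,1]$ so small that $\mathbb E[G_A^\rho]<1$ for all four sets $A$. Define $\theta\in(0,1)$ by

$$
\theta^2=\max_{A\in\mathcal A}\mathbb E[G_A^\rho].
$$

Every probability $p$ satisfies $p\le p^\rho$. So Lemma 2 and the independence of the pairs $(\mathbf Z_i,Y_i)$ give, for each pattern $a$ of weight $d$,

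$$
\Pr\{\hat\Omega\text{ has pattern }a\}\le\prod_{i=1}^n\mathbb E[G_{A_i}^\rho]\le\theta^{2d}.
$$

Let $D$ be the weight of the pattern of $\hat\Omega$. Summing over patterns,

$$
\mathbb E[\theta^{-D}]\le\sum_{d=0}^\infty(d+1)^3\theta^{d}=:K<\infty.
$$

Neither $K$ nor $\theta$ depends on $n$.

Fix a codebook for which the conditional expectation of $\theta^{-D}$ is at most $K$. For this deterministic code, Markov's inequality gives $\Pr\{D\ge d\}\le K\theta^d$ for every $d$. A message error forces $D=n$, and $\hat{\mathbf S}_i\ne\mathbf S_i$ forces $D\ge n-i+1$. This proves (2), and summing over $i$ gives $n\beta\le K\theta/(1-\theta)$.

The inequalities (3) are strict, so the same argument applies to $(R_1+\epsilon,R_2+\epsilon)$ for small $\epsilon>0$. Hence every pair in $\mathcal R$ is achievable. ∎

## 4. Converse

Suppose that codes of rates $(R_1+\epsilon,R_2+\epsilon)$ have $P_e\to0$ and $\beta\to0$. Put $T_0=S_0^n$ and $T_k=(M_k,S_k^n)$ for $k=1,2$. These three variables are independent.

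Apply Fano's inequality to the message pair and to each $\mathbf S_i$, and use the concavity of the binary entropy function $H_{\rm b}$. This gives

$$
H(T_0,T_1,T_2\mid Y^n)\le1+nP_e(R_1+R_2+2\epsilon)+nH_{\rm b}(\beta)+n\beta\log|\mathcal S|=:n\eta_n,
$$

where $\eta_n\to0$.

Define $X_{0,i}=(i,S_0^{i-1})$ and $Z_{k,i}=(S_{k,i},X_{k,i})$. Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and put $(\mathbf Z,Y)=(\mathbf Z_J,Y_J)$.

The law of $(\mathbf Z,Y)$ is admissible. Indeed, given $X_0=(i,s_0^{i-1})$, the five variables

$$
S_{0,i},\quad S_{1,i},\quad S_{2,i},\quad(M_1,S_1^{i-1}),\quad(M_2,S_2^{i-1})
$$

are independent, and the first three have laws $P_{S_0},P_{S_1},P_{S_2}$. Under the same conditioning, $X_{k,i}$ is a function of $S_{0,i}$, $S_{k,i}$ and $(M_k,S_k^{i-1})$ for $k=1,2$.

Fix $A\in\mathcal A$. The set $A^c$ is empty or contains $0$, so $Z_{A^c,i}$ is a function of $T_{A^c}$. Hence

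$$
\begin{aligned}
n\bigl(R_A+\epsilon+H(S_A)\bigr)-2-n\eta_n
&\le H(T_A)-n\eta_n\\
&\le I(T_A;Y^n\mid T_{A^c})\\
&\le\sum_{i=1}^n\bigl[H(Y_i\mid Z_{A^c,i})-H(Y_i\mid\mathbf Z_i)\bigr]\\
&\le n\bigl[H(Y\mid Z_{A^c})-H(Y\mid\mathbf Z)\bigr].
\end{aligned}
$$

The four steps hold for the following reasons.

1. The set $A$ contains $1$ or $2$, and $\log\lfloor x\rfloor\ge\log x-1$ for $x\ge1$.
2. The $T_k$ are independent, and $H(T_A\mid Y^n,T_{A^c})\le n\eta_n$.
3. Conditioning reduces entropy, and $H(Y^n\mid T_0,T_1,T_2)=\sum_iH(Y_i\mid\mathbf Z_i)$ because the channel is memoryless.
4. We have $H(Y\mid Z_{A^c},J)\le H(Y\mid Z_{A^c})$, and $J$ is a function of $\mathbf Z$.

Choose $n$ with $\eta_n+2/n<\epsilon$. Then (3) holds for all $A\in\mathcal A$, so $(R_1,R_2)\in\mathcal R$ by Lemma 1. This completes the proof of the theorem. ∎

## 5. The order $1/n$ cannot be improved in general

Let $S_0$ be a uniform bit, let $S_1$ and $S_2$ be constant, and let the inputs be binary. The output is $(X_1,X_2)$, except that it is erased with probability $1/4$, independently of everything else.

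Take $V$ and $Q$ constant, and take the inputs uniform and independent of each other and of the state. The right-hand sides of (1) are then $3/4$, $3/4$, $3/2$ and $1/2$, so $\mathcal R$ is nonempty.

Given that $Y_n$ is erased, causality makes $S_{0,n}$ uniform and independent of $Y^n$. Hence every code has $\beta\ge 1/(8n)$.
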